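\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\OPT}{\mathsf{OPT}}

\title{Subexponential and single-exponential algorithms\\ for geometric independent set with shrinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ weighted objects in the plane, we look for at most $k$ pairwise disjoint ones of maximum total weight. In the \emph{shrinking model} the chosen objects only have to be disjoint after being scaled by $1-\delta$, while their weight has to match the optimum of the original instance. Pilipczuk, van Leeuwen, and Wiese proved that this problem is fixed-parameter tractable for axis-parallel rectangles. They asked whether the dependence on $k$ can be made subexponential, and whether tractability extends to convex polygons.

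We answer both questions positively. For rectangles and every fixed $\delta$ we obtain running time $2^{\Oh(\sqrt{k}\log k)}$ times a polynomial of absolute degree. Under the Exponential Time Hypothesis, this is optimal up to the factor $\log k$ in the exponent. For arbitrary convex polygons we obtain running time $(1/\delta)^{\Oh(k)}$ times a polynomial. Both algorithms are deterministic and allow arbitrary weights and binary-encoded coordinates.
\end{abstract}

\section{Introduction}

In \textsc{Maximum Weight Independent Set} one looks for a heaviest set of pairwise non-adjacent vertices in a graph. In its geometric version the vertices are objects in the plane, and the chosen objects must be pairwise disjoint. We study the parameterized variant, in which at most $k$ objects may be chosen.

This variant is $\mathsf{W}[1]$-hard already for unweighted unit squares~\cite{Marx}. For polygons it can be solved in time $n^{\Oh(\sqrt k)}$, which is optimal under the Exponential Time Hypothesis (ETH)~\cite{MP}. If a small loss of weight is acceptable, then parameterized approximation schemes are available for axis-parallel rectangles~\cite{GKW,CPW}.

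\paragraph*{Shrinking model.}
Adamaszek, Chalermsook, and Wiese~\cite{ACW} proposed to relax the geometry: the algorithm may shrink every object by a factor $1-\delta$, and is compared with the optimum for the unshrunk objects. They gave a PTAS for rectangles in this model, and Wiese~\cite{Wiese} gave one for convex polygons. Pilipczuk, van Leeuwen, and Wiese~\cite{PLW} obtained an EPTAS for rectangles, as well as an algorithm that loses no weight and runs in time $f(k,\delta)\cdot(nN)^{\Oh(1)}$, where $N$ is the bit size of the input. Their function $f$ is at least exponential in $k$. They achieved subexponential time only for squares of uniform size or uniform weight. They asked whether time $2^{o(k)}\cdot(nN)^{\Oh(1)}$ is possible for rectangles for every fixed $\delta$, and whether their algorithms extend to convex polygons. We are not aware of later progress on these questions.

\paragraph*{Our results.}
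Our first result is an algorithm for weighted rectangles with running time $2^{\Oh(\sqrt k\log k)}\cdot(nN)^{\Oh(1)}$ for every fixed $\delta$. The degree of the polynomial does not depend on $\delta$, and the exponent depends on $1/\delta$ only polylogarithmically. A standard reduction shows that ETH excludes $2^{o(\sqrt k)}$.

As in~\cite{DPBF,MP}, we use dynamic programming over closed curves that meet about $\sqrt k$ parts of the solution. Naming each part would cost $\log n$ bits. We show that it suffices to name a constant number of locations in full, and that every further step along the curve costs only $\Oh(\log(k/\delta))$ bits. This rests on two ideas. First, once the light rectangles are discarded, an optimum solution intersects \emph{every} remaining rectangle. The input therefore reveals the position and scale of thin parts of the solution. Second, we build a planar graph of size linear in $k$ in which a curve cannot pass from a coarse part of the solution to a fine one without visiting the steps needed to describe it.

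Our second result is an algorithm with running time $(1/\delta)^{\Oh(k)}\cdot(nN)^{\Oh(1)}$ for arbitrary convex polygons, with no restriction on their fatness, directions, or number of vertices. We guess the horizontal structure of the solution using $\Oh(k\log(1/\delta))$ bits, and then determine the vertical coordinates one binary digit at a time.

Snapping to a hierarchical grid by shrinking comes from~\cite{ACW,PLW}, and shifting by fractions with an odd denominator is as in Chan~\cite{Chan}. For polygons, the use of long objects as walls of subproblems follows~\cite{Wiese}, and our tree of cells is akin to Preparata's trapezoid method~\cite{Prep}. The final dynamic program over connected sets is in the spirit of the algorithm for graphs of bounded twin-width~\cite{TWW}.

\paragraph*{Organization.}
Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:main} states the results and treats rectangles, and Section~\ref{sec:convex} treats convex polygons. Section~\ref{sec:conc} lists what remains open.

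\section{Preliminaries}\label{sec:prelims}

The input is a family $\Rr$ of $n$ open convex polygons with nonnegative rational weights $w(\cdot)$ and total bit size $N$. The vertices are integer points of $[0,L]^2$, where $L=2^N$. The \emph{$\delta$-shrinking} $K^{-\delta}$ is obtained by scaling $K$ by $1-\delta$ about its centroid; for rectangles this agrees with~\cite{PLW}. A family is \emph{independent} if its members are pairwise disjoint, and $\OPT_k(\Rr)$ is the maximum weight of an independent subfamily of size at most $k$. We assume that $k\le n$ and that $1/\delta\geq 2$ is a power of two. Logarithms are binary.

We write $K^x$ and $K^y$ for the projections of $K$ to the axes. A \emph{dyadic interval} has the form $(i2^j,(i+1)2^j)$ for integers $i,j$, and a \emph{dyadic box} is a product of two dyadic intervals. The \emph{pieces} of an interval are the maximal dyadic intervals contained in it. If the interval has length at most $ru$ and its endpoints are multiples of a power of two $u$, then it has $\Oh(1+\log r)$ pieces, each of length at least $u$.

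\begin{lemma}\label{lem:shift}
Let $p$ be odd and let $s$ be a power of two. Shift an open interval of length $g$ in $[0,L]$ by $jL/p$, where $j$ is uniform in $\{0,\dots,p-1\}$. Then it contains a multiple of $s$ with probability at most $\lceil gp/s\rceil/p$.
\end{lemma}
\begin{proof}
For $s>L$ the probability is zero. Otherwise $L/s$ is coprime to $p$, so modulo $s$ the shifts are $p$ equally spaced points. The bad ones lie in an open arc of length $g$.
\end{proof}

A \emph{noose} of a plane graph is a simple closed curve on the sphere that meets the graph only in vertices and visits each face at most once. We use sphere-cut decompositions~\cite{ST,FT,DPBF}; see~\cite[Theorem~13]{PLW2} for the following form.

\begin{theorem}\label{thm:sc}
For every connected bridgeless simple plane graph $H$ with $\nu$ vertices there is a tree with internal degrees $3$ whose leaves are the edges of $H$, such that the following holds. For every edge of the tree, the two sides of the induced partition of $E(H)$ are separated by a noose through $\Oh(\sqrt\nu)$ vertices.
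\end{theorem}

\section{Main results}\label{sec:main}

\begin{theorem}[Rectangles]\label{thm:rect}
Given a weighted family $\Rr$ of axis-parallel rectangles and parameters $k,\delta$, one can deterministically, in time
\[2^{\Oh(\sqrt k\,\cdot\,\log(k/\delta)\,\cdot\,\log^{3/2}(1/\delta))}\cdot(nN)^{\Oh(1)},\]
find at most $k$ members of $\Rr$ with pairwise disjoint $\delta$-shrinkings and total weight at least $\OPT_k(\Rr)$.
\end{theorem}

\begin{theorem}[Convex polygons]\label{thm:convex}
For an arbitrary weighted family $\Rr$ of convex polygons, the same task can be solved deterministically in time $(1/\delta)^{\Oh(k)}\cdot(nN)^{\Oh(1)}$.
\end{theorem}

\begin{proposition}\label{prop:lower}
Assuming ETH, for every sufficiently small fixed $\delta$ the task cannot be solved in time $2^{o(\sqrt k)}\cdot(nN)^{\Oh(1)}$, even for axis-parallel rectangles of uniform weight.
\end{proposition}

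In this section we prove Theorem~\ref{thm:rect} and then Proposition~\ref{prop:lower}.

\subsection{Preparing the family}

\paragraph*{Snapping.}
Let $p=2k+1$ and let $\Delta$ be the least power of two that is at least $8p/\delta$. We try all $p$ shifts from Lemma~\ref{lem:shift}, applied to both coordinates. The \emph{unit} $u$ of a projection of length $g$ is the largest power of two not exceeding $\delta g/2$. Round both projections of each rectangle $R$ inwards to multiples of their units. The result lies between $R^{-\delta}$ and $R$, and each of its projections consists of at most $4/\delta$ dyadic \emph{unit intervals} of length $u$. We keep the result as a \emph{candidate} if each of its projections lies in a dyadic interval of length $\Delta u$.

Since $\Delta u\ge pg$, each of the at most $2k$ projections in a fixed optimum solution violates this condition for at most one shift. Hence for some shift the whole solution survives. It therefore suffices to find a heaviest independent family of at most $k$ candidates.

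For a dyadic interval $J$, let $J^\Delta$ be the dyadic interval of length $\Delta|J|$ containing it. If a projection of a candidate has unit $u$ and meets $J$, then:
\begin{itemize}
\item[(U1)] if it does not contain $J$, then $u<|J|$;
\item[(U2)] if $u\le|J|$, then it is contained in $J^\Delta$;
\item[(U3)] if it is not contained in $J$, then $|J|<\Delta u$.
\end{itemize}

\paragraph*{Discarding light candidates.}
Sort the candidates by non-increasing weight. Let $\Ss$ be an optimum solution whose characteristic vector is lexicographically largest. By trying all prefixes of the list, we may discard the candidates that come after the last member of $\Ss$. Then:
\begin{itemize}
\item[(D1)] every candidate intersects a member of $\Ss$;
\item[(D2)] if a box contains $K\in\Ss$ and meets no other member of $\Ss$, then $K$ is the first candidate contained in this box.
\end{itemize}
Indeed, a candidate violating (D1) could replace the last member of $\Ss$, and a candidate violating (D2) could replace $K$.

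From now on, a \emph{piece} is the product of a piece of $K^x$ and a piece of $K^y$, for some $K\in\Ss$. The pieces are pairwise disjoint, and their number is $m=\Oh(k\log^2(1/\delta))$. We will often use the following observation.
\begin{itemize}
\item[($*$)] Suppose $K\in\Ss$ has a piece whose $y$-projection lies in a dyadic interval $J$. If a piece $q$ meets $K^x\times J$ and $q^y\supseteq J$, then $q$ belongs to $K$ and $q^y=J$.
\end{itemize}
This holds because $q$ overlaps $K$, and the $y$-projections of the pieces of $K$ are equal or disjoint.

\subsection{Partitioning the solution}

A nonempty set $\Xx\subseteq\Ss$ is \emph{isolated} if some dyadic box contains $\Xx$ and meets no other member of $\Ss$. Fix an isolated $\Xx$ with $|\Xx|\ge2$, and let $B_0$ be the smallest dyadic box containing it.

We partition $B_0$ recursively; this tree is used only in the analysis. Each node $v$ has a box $I_v\times J_v$ that contains every piece it meets. The node is \emph{nonempty} if there is such a piece, and then its box is dyadic. A piece \emph{spans} the box if its $x$-projection is $I_v$ or its $y$-projection is $J_v$. We apply the first rule that fits.
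\begin{enumerate}
\item An empty node is a leaf. A nonempty node other than the root is a \emph{closed leaf} if its box contains every member of $\Ss$ that it meets.
\item Suppose some $K\in\Ss$ has a piece in the box with $x$-projection $I_v$. Call $K^x\times J_v$ the \emph{slab}. If no other member of $\Ss$ meets the slab, then $v$ is a \emph{rectangle leaf} of $K$. Otherwise $v$ makes a \emph{$y$-step}: we put $I_v^+=I_v$ and let $J_v^+$ be the smallest dyadic interval containing the $y$-projections of all pieces that meet the slab.
\item The same rule with the axes exchanged gives a rectangle leaf or an \emph{$x$-step}.
\item Otherwise no piece spans the box, and $v$ makes a \emph{double step}. As long as some quadrant of the current box contains all its pieces and is not spanned, pass to this quadrant. Let $I_v^+\times J_v^+$ be the box at which this stops.
\end{enumerate}
We call $I_v^+\times J_v^+$ the \emph{core} of $v$. It contains all pieces of the box. The children of $v$ are obtained by cutting the box along the lines through the sides of the core, and along the horizontal midline of the core ($y$-step), its vertical midline ($x$-step), or both (double step). There are at most $16$ children.

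By ($*$), in a $y$-step we have $J_v^+\subseteq J_v$ and no piece meeting the slab has $y$-projection $J_v^+$. So each such piece projects into one half of $J_v^+$, and both halves occur. In particular, no step cuts a piece. By the minimality of $B_0$, every closed leaf contains an isolated proper subset of $\Xx$.

\begin{lemma}\label{lem:size}
The tree has $\Oh(m\log(1/\delta))=\Oh(k\log^3(1/\delta))$ nodes.
\end{lemma}
\begin{proof}
Fewer than $m$ nodes have two nonempty children. If a double step has only one nonempty child, then that child is spanned, so it is a leaf or makes an $x$- or $y$-step. By symmetry it remains to count the $y$-steps $v$ with one nonempty child.

Let $K_v$ be the rectangle used at $v$, and let $J_v^\circ$ be the half of $J_v^+$ that does not contain the $y$-projection of its spanning piece. The box $I_v\times J_v^\circ$ is empty, but some piece meets $K_v^x\times J_v^\circ$. Let $q$ be such a piece that is horizontally nearest to $I_v$. Say it lies to the right, and let $e=\inf q^x$. Then $(\inf I_v,e)\subseteq K_v^x$, and no piece meets $(\inf I_v,e)\times J_v^\circ$. Charge $v$ to $q$ and the direction ``right''.

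Suppose $v$ and $v'$ are charged to the same piece and direction. Both $J_v^+$ and $J_{v'}^+$ contain $q^y$. If $J_{v'}^+\subsetneq J_v^+$, then $J_{v'}^+\subseteq J_v^\circ$, so $K_{v'}$ meets $(\inf I_v,e)\times J_v^\circ$ just to the left of $e$. This is impossible, and hence $J_v^+=J_{v'}^+$. Consequently neither node is an ancestor of the other, and $I_v\cap I_{v'}=\emptyset$.

Among all nodes with this charge, let $v$ be the leftmost. The row of pieces of $K_v$ containing its spanning piece extends over $(\inf I_v,e)$. So the box of every node with this charge meets, and thus contains, a piece from that row. There are only $\Oh(\log(1/\delta))$ such pieces.
\end{proof}

\subsection{Short descriptions}

We say that an object is \emph{described} from some data if a fixed procedure outputs it when given these data, the list of candidates, and $\Oh(\log\Delta)$ extra bits. The procedures below run in time polynomial in $N$ and $\Delta$. Note that $m\le\Delta^{\Oh(1)}$. All statements also hold with the axes exchanged.

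\paragraph*{Locating scales.}
An \emph{atom} is a dyadic interval whose length is the smallest unit of any candidate. For an atom $\alpha$ and a candidate $M$ with $M^y\cap\alpha=\emptyset$, let $J(\alpha,M)$ be the smallest dyadic interval containing $\alpha$ and $M^y$. For an interval $P$, let $\mathcal E(P,\alpha)$ be the set of intervals $J(\alpha,M)$ over all such candidates $M$ with $M^x\subseteq P$. This is a chain under inclusion, computable from $P$ and $\alpha$. It may be long, but the next lemma shows that only its top is relevant.

\begin{lemma}\label{lem:scales}
Suppose $K\in\Ss$ has a piece whose $y$-projection lies in a dyadic interval $J$, and let $\alpha\subseteq J$ be an atom. Then at most $m(1+\log\Delta)$ members of $\mathcal E(K^x,\alpha)$ contain $J$.
\end{lemma}
\begin{proof}
Let $J(\alpha,M)\supseteq J$ be such a member. By (D1), $M$ meets a piece $q$. By ($*$), $q^y$ does not strictly contain $J$. As $q^y$ meets $J(\alpha,M)$, it is contained in it. Hence the smallest dyadic interval $J_q$ containing $J$ and $q^y$ lies in $J(\alpha,M)$.

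The projection $M^y$ meets $J_q$ and misses $\alpha$, so $M^y\subseteq J_q^\Delta$ by (U1) and (U2). Thus $J_q\subseteq J(\alpha,M)\subseteq J_q^\Delta$, which leaves $1+\log\Delta$ possibilities for each $q$.
\end{proof}

\begin{lemma}\label{lem:core}
If $v$ makes a $y$-step, then $J_v^+$ is described from $I_v$ and any atom $\alpha\subseteq J_v^+$.
\end{lemma}
\begin{proof}
Write $I=I_v$ and $J=J_v^+$, and let $K$ be the rectangle used at $v$. Consider the members of $\Ss$ that meet the slab. There are at least two, and all except $K$ have $y$-projections disjoint from $K^y$. So for each of them there is another one with a disjoint $y$-projection. In particular, some of them miss $\alpha$. Among those, choose $K'$ for which $J^*=J(\alpha,K')$ is largest.

We claim that $|J|/\Delta\le|J^*|\le\Delta|J|$. The upper bound follows from (U2), as $K'$ has a piece projecting into $J$. For the lower bound, the $y$-projections that miss $\alpha$ lie in $J^*$. A $y$-projection that contains $\alpha$ meets $J^*$ but does not contain it, since it is disjoint from another projection lying in $J^*$. By (U1) and (U2), all these projections lie in $(J^*)^\Delta$, and hence so does $J$.

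Let $P=K^x$ if $K'^x\subseteq K^x$, and $P=K'^x$ otherwise. Then $J^*\in\mathcal E(P,\alpha)$. By Lemma~\ref{lem:scales} and the claim, $J^*$ is among the $\Oh(m\log\Delta)$ largest members of this chain. So $J^*$, and then $J$, is described from $P$ and $\alpha$.

It remains to describe $P$ from $I$. Since $I$ is a piece of $K^x$, the unit of $K^x$ is between $|I|/\Delta$ and $|I|$, and $K^x\subseteq I^\Delta$. This handles $P=K^x$. Otherwise $K'^x$ contains an endpoint of $K^x$, so its unit exceeds $|I|/\Delta^2$ by (U3). Its unit is also less than $\Delta|I|$, for otherwise $K'^x\supseteq I^\Delta$, and $K'$ would have a piece that meets the box of $v$ and is wider than it. As $K'^x$ meets $I^\Delta$, there are $\Delta^{\Oh(1)}$ possibilities for it.
\end{proof}

\begin{lemma}\label{lem:child}
The core and the children of an internal node are described from its box. The rectangle of a rectangle leaf is also described from its box.
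\end{lemma}
\begin{proof}
Suppose $v$ makes a double step. If $v$ is the root, then its core is its box. Otherwise some member of $\Ss$ meets the box and is not contained in it. By (U3), it has a piece in the core of width more than $|I_v|/\Delta$ or of height more than $|J_v|/\Delta$. So the core is at most $\log\Delta$ levels below the box.

Now suppose rule~2 applies with rectangle $K$. As above, $K^x$ is described from $I_v$. If $K^y\not\subseteq J_v$, then by (U3) its unit is between $|J_v|/\Delta$ and $|J_v|$. Then $K^y$ is described directly, and so is $J_v^+$ in the case of a $y$-step. The rectangle $K$ is the first candidate contained in $K^x\times K^y$, by (D2).

Assume therefore that $K$ lies in the slab. If $v$ is a leaf, then $K$ is the first candidate in the slab, by (D2). Otherwise, among the candidates contained in the slab, let $M$ be the first one with the smallest unit of $M^y$. This unit is at most that of $K^y$, hence at most $|J_v^+|$. By (D1), $M^y$ meets $J_v^+$, so one of its at most $4/\delta$ unit intervals lies in $J_v^+$. This describes an atom in $J_v^+$, and Lemma~\ref{lem:core} applies.
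\end{proof}

A side of a box is \emph{crossed} if it meets a member of $\Ss$. The next lemma describes a deep node without going through all of its ancestors.

\begin{lemma}\label{lem:crossed}
Let $a$ be a proper descendant of $b$ that has a crossed side on a vertical cutting line of $b$. Then the box of $a$ is described from the box of $b$ and any atom $\alpha\subseteq J_a$.
\end{lemma}
\begin{proof}
The core of $b$ is described by Lemma~\ref{lem:child}. The line must be its midline, because the other cutting lines border empty children. By (U3), the crossing rectangle has pieces of width at least $|I_b^+|/\Delta$, and one of them lies in the box of $a$. Hence $I_c$ is described for every node $c\neq b$ on the path from $b$ to $a$, as a dyadic subinterval of $I_b^+$ of length at least $|I_b^+|/\Delta$.

Let $c$ be the last node strictly between $b$ and $a$ that makes a $y$-step. Then $\alpha\subseteq J_c^+$, so $J_c^+$ is described by Lemma~\ref{lem:core}. If there is no such node, put $c=b$. Below $c$, the $y$-interval shrinks only in double steps, where the $x$-interval shrinks by the same factor. So $J_a$ is a dyadic subinterval of $J_c^+$ of length at least $|J_c^+|/(2\Delta)$.
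\end{proof}

\paragraph*{The tiling.}
We turn the tree into a tiling of $B_0$ by rectangles. Every node receives a \emph{frame}, which is a slightly smaller copy of its box; the frame of the root is $B_0$. From the frame of $v$ we cut off a thin \emph{sliver} along each side that is not crossed, first the vertical sides and then the horizontal ones. If $v$ is a leaf, the rest of the frame is its \emph{main tile}. Otherwise the cutting lines of $v$ divide the rest into the frames of its children. The slivers are so thin that their total thickness is less than a quarter of the length of an atom.

The \emph{tiles} are the slivers and the main tiles, taken as closed sets. Each belongs to a node. Their boundaries form a connected bridgeless plane graph $H$ with $\Oh(k\log^3(1/\delta))$ vertices. We treat the outer face as one more tile of the root; it touches only slivers of the root.

If a side of $v$ is crossed, then so is every side of an ancestor that contains it, and no sliver is ever cut off along it. It follows that the main tiles of the rectangle leaves of one rectangle are connected through common edges of $H$.

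\begin{lemma}\label{lem:adjacent}
Suppose a tile of $v$ and a tile of $v'$ share a point $z$, and let $b$ be the lowest common ancestor of $v$ and $v'$. Then the box of each node on the path from $b$ to $v'$ is described from the boxes of $v$ and $b$.
\end{lemma}
\begin{proof}
If $b=v'$, there is nothing to prove. Suppose $b=v\neq v'$. Then the tile of $v$ is a sliver along a side that is not crossed. A child whose frame touches this sliver has an uncrossed side there too, and its own slivers keep its descendants away. So $v'$ is a child of $v$, and Lemma~\ref{lem:child} applies.

Otherwise $z$ lies on a cutting line $\ell$ of $b$ that separates $v$ from $v'$; say $\ell$ is vertical. Every node strictly between $b$ and $v'$ has a side on $\ell$. This side is crossed, since otherwise a sliver would keep the tile of $v'$ away from $\ell$. By Lemmas~\ref{lem:child} and~\ref{lem:crossed}, it suffices to describe an atom in $J_a$ for any such node $a$.

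The closures of $J_a$ and $J_v$ both contain the $y$-coordinate of $z$. If the closure of $J_a$ contains an endpoint of $J_v$, then we take an atom adjacent to that endpoint. Otherwise $J_a$ lies strictly inside $J_v$. Then the side of $v$ on $\ell$ is crossed, and $z$ is at least the length of an atom away from its ends. So $z$ lies in no sliver of $v$. Therefore $v$ is a rectangle leaf, and its rectangle $K$ is the one that crosses the side of $a$. By Lemma~\ref{lem:child}, $K$ is described, and one of the unit intervals of $K^y$ lies in $J_a$.
\end{proof}

\begin{lemma}\label{lem:walk}
Consider a cyclic sequence of $\beta\le\Delta^{\Oh(1)}$ tiles in which consecutive tiles share a point. The boxes of their nodes can be encoded using $\Oh(\beta\log\Delta+\log(nN))$ bits.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_{\beta-1}$ be the nodes, and let $b_i$ be the lowest common ancestor of $v_i$ and $v_{i+1}$, with cyclic indices. Rotate the sequence so that $b_0$ is a highest one among the $b_i$. Then $b_0$ is an ancestor of all the $v_i$.

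We write down the boxes of $v_0$ and $b_0$ in full. This takes $\Oh(\log(nN\Delta))$ bits: the box of a nonempty node is a dyadic box that contains a product of unit intervals of some candidate, and an empty leaf is described from its parent.

For $i\ge1$, every node on the path from $b_0$ to $v_i$ is described from two of the nodes $v_0,b_0,\dots,v_{i-1},b_{i-1}$. Indeed, either it lies on the path from $b_{i-1}$ to $v_i$ and we apply Lemma~\ref{lem:adjacent}, or $i>1$, it lies on the path from $b_0$ to $v_{i-1}$, and we use induction. In particular this covers $v_i$ and $b_i$. Pointing to the two earlier nodes takes $\Oh(\log\Delta)$ bits.
\end{proof}

\subsection{Dynamic programming}

Apply Theorem~\ref{thm:sc} to $H$. The nooses have length at most $\beta=\Oh(\sqrt k\log^{3/2}(1/\delta))$. The \emph{items} of $\Xx$ are the boxes of the closed leaves and the members of $\Xx$ that lie in no closed leaf. They are pairwise disjoint. The leaves of an item are the corresponding closed leaf or its rectangle leaves, respectively.

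Let $E\subseteq E(H)$ be one side of an edge of the decomposition. A tile is \emph{inside} if all its edges are in $E$, \emph{outside} if none is, and \emph{cut} otherwise. A leaf has the status of its main tile. An item is cut if one of its leaves is cut. Otherwise its leaves, being connected through common edges, are all inside or all outside, and the item inherits this status.

The \emph{zone} $U(E)$ is the union of the boxes of the inside leaves, minus the cut items. We ignore sets of measure zero. The \emph{record} of $E$ consists of $U(E)$ and the list of cut items.

\begin{lemma}\label{lem:record}
Every record can be encoded using $\Oh(\beta\log\Delta+\log(nN))$ bits.
\end{lemma}
\begin{proof}
All cut tiles are visited by the noose. We encode $B_0$ and, by Lemma~\ref{lem:walk}, the boxes of the nodes of the visited tiles. With $\Oh(1)$ more bits per tile we specify its type and whether it is cut. By Lemma~\ref{lem:child} we also obtain the cut items.

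Let $\Gamma$ be the union of the closed boxes of the cut leaves, the sides corresponding to cut slivers, and the boundary of $B_0$. The boxes of the tree form a laminar family, so their sides do not cross, and $B_0\setminus\Gamma$ has $\Oh(\beta)$ components. Each component is a union of leaves that are not cut.

Two leaves in one component are joined by a path that stays at least half the length of an atom away from $\Gamma$. Such a path avoids all cut tiles, and after a small perturbation it passes from tile to tile through edges. So the two leaves have the same status. One bit per component now determines $U(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
We decode all bit strings of the length given by Lemma~\ref{lem:record}. This yields a list of $\Delta^{\Oh(\beta)}(nN)^{\Oh(1)}$ records, each with $\Oh(\beta)$ items, that includes the records for all isolated sets.

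We keep a table $F(U,i)$ for $i\le k$, where $U$ is a listed zone or a dyadic box in $(0,2L)^2$ that contains a candidate. An entry is an independent family of at most $i$ candidates contained in $U$. Initially it is a heaviest such family of size at most one.

In one \emph{round} we try all pairs of records, with zones $U_1$ and $U_2$, all subsets of their items, and all budgets for $U_1$, $U_2$, and the chosen boxes. We take the union of the corresponding table entries and the chosen rectangles. If this union is independent, it replaces every lighter entry whose zone and budget it respects. A round takes time $\Delta^{\Oh(\beta)}(nN)^{\Oh(1)}$.

We claim that if a dyadic box $B$ isolates $\Xx$, then $F(B,|\Xx|)$ has weight at least $w(\Xx)$ after $|\Xx|\cdot\Oh(k\log^3(1/\delta))$ rounds. For $|\Xx|=1$ this holds initially. For larger $\Xx$ we may assume it for all closed leaves, by induction. Root the decomposition of $H$ at an edge. For a side $E$ pointing away from the root, let $\Xx(E)$ consist of the members of $\Xx$ in the inside items. We show bottom-up, using one round per level, that $F(U(E),|\Xx(E)|)$ reaches weight $w(\Xx(E))$.

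If $E$ is a single edge, then $\Xx(E)$ is empty. Otherwise $E$ is the disjoint union of two sides $E_1$ and $E_2$. Every item inside $E$ is inside $E_1$, inside $E_2$, or cut by $E_1$ or $E_2$. Choose the items of the last kind. An item that is not cut by $E_j$ and not inside $E_j$ is outside $E_j$, so it avoids $U(E_j)$. This applies to the chosen items and to the items cut by $E$, unless they are cut by $E_j$, in which case they were removed from $U(E_j)$. Hence $U(E_1)$, $U(E_2)$, and the chosen items are pairwise disjoint and contained in $U(E)$. The round therefore finds a family of the required weight. At the root, the two sides and the cut items are combined in the same way into an entry for $B$.

The claim for $\Xx=\Ss$ and $B=(0,2L)^2$ completes the proof.
\end{proof}

\subsection{Lower bound: Proposition~\ref{prop:lower}}

In \textsc{Grid Tiling with $\le$} we are given sets $S_{i,j}\subseteq[r]^2$ for $i,j\in[\kappa]$. We must choose $(a_{i,j},b_{i,j})\in S_{i,j}$ so that $a_{i,j}\le a_{i+1,j}$ and $b_{i,j}\le b_{i,j+1}$. \textsc{Grid Tiling} is the variant with equalities. The latter, with $r=3$, encodes $3$-coloring of a $\kappa$-vertex graph: require $a=b$ on the diagonal and $a\ne b$ for edges $ij$. The reduction in~\cite[Theorem~14.30]{book} turns it into the former, multiplying $\kappa$ by a constant and increasing $r$ polynomially. So for some constant $r$, ETH excludes time $2^{o(\kappa)}$ for \textsc{Grid Tiling with $\le$}.

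Let $D=2r$. For $(a,b)\in S_{i,j}$, create the square of side $D$ with lower left corner $(2iD+a,2jD+b)$. Between cells $(i,j)$ and $(i+1,j)$ create, for each $c\in[r]$, the connector
\[\bigl((2i+1)D+c,\ (2i+2)D+c\bigr)\times\bigl(2jD+r,\ (2j+1)D\bigr).\]
It avoids the squares chosen in the two cells exactly when $a_{i,j}\le c\le a_{i+1,j}$. Create vertical connectors symmetrically. The rectangles form $k=3\kappa^2-2\kappa$ cliques, and an independent set of size $k$ exists exactly when the instance has a solution. All coordinates are integers and all sides have length at most $D$, so for $\delta<1/D$ shrinking removes no intersection. This proves the proposition.

\section{Convex polygons}\label{sec:convex}

We now prove Theorem~\ref{thm:convex}. Fix an optimum solution $\Ss\subseteq\Rr$. We identify non-vertical lines with affine functions of $x$.

\subsection{Preparing the family}

Let $\gamma=\delta/4$, and let $K_i$ be $K$ scaled by $(1-\gamma)^i$ about its centroid. Thus $K_0=K$ and $K_4\supseteq K^{-\delta}$. Write $g(K)=|K^x|$, and note that $g(K_i)\ge g(K)/2$ for $i\le3$.

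\begin{lemma}\label{lem:margin}
\textup{(a)} If an affine function $\varphi$ is nonnegative on $K_i$, then $\varphi\ge(\gamma/3)\sup_{K_i}\varphi$ on $K_{i+1}$.
\textup{(b)} If the part of $K_1$ above a line has width less than $\gamma g(K)/8$, then $K_2$ lies below this line.
\end{lemma}
\begin{proof}
Put the centroid at the origin. We use the classical fact that $-K_i/2\subseteq K_i$. It gives $\varphi(0)\ge\frac13\sup_{K_i}\varphi$, and (a) follows.

For (b), suppose $z\in K_2$ is not below the line. We have $z+\gamma K_1\subseteq K_1$. The closure of $K_1$ has a point $z'$ with $x$-coordinate of absolute value at least $g(K_1)/2$. One of $z+\gamma z'$ and $z-\gamma z'/2$ is not below the line. So the part above the line has width at least $\gamma g(K_1)/4\ge\gamma g(K)/8$.
\end{proof}

\paragraph*{Shifting and snapping.}
Let $s(K)$ be the length of the smallest dyadic interval containing $K^x$. We try the $p=8k+1$ horizontal shifts from Lemma~\ref{lem:shift}. For one of them,
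\begin{equation}\label{eq:excess}
\sum_{K\in\Ss}\log\frac{s(K)}{g(K)}\le7k.
\end{equation}
Indeed, each term is at most $1$ plus the number of powers of two $s\ge g(K)$ that have a multiple in $K^x$. With probability at least $7/8$, no $s\ge pg(K)$ contributes for any $K\in\Ss$. The remaining powers contribute at most $2+(1+\log p)/p\le3$ per polygon in expectation. Markov's inequality gives~\eqref{eq:excess}.

Let $u(K)$ be the largest power of two not exceeding $\gamma g(K)/6$. Let $P(K)$ be $K_4^x$ rounded outwards to multiples of $u(K)$. By Lemma~\ref{lem:margin}(a), $P(K)\subseteq K_3^x$. The \emph{body} of $K$ is the part of $K_3$ over $P(K)$. It contains $K^{-\delta}$, so it suffices to find polygons with disjoint bodies.

Let $\ell_K$ be the line through a leftmost and a rightmost vertex of $K_2$, and let $h(K)$ be the largest vertical distance from a point of $K_2$ to $\ell_K$. A \emph{roof} of $K$ over an interval $F\subseteq P(K)$ is a segment over $F$ that bounds the body from above, and whose endpoints have vertical offsets from $\ell_K$ that are multiples of $\gamma h(K)/12$ of absolute value at most $13h(K)/\gamma$. A \emph{floor} is defined symmetrically. For given $K$ and $F$ there are $\delta^{-\Oh(1)}$ of them.

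\begin{lemma}\label{lem:roof}
Suppose $K_2$ lies below a line $\lambda$, and let $D=\sup_{K_2}(\lambda(x)-y)$. Then $h(K)\le D$, and over every interval $F\subseteq P(K)$ there is a roof $\sigma$ with $\gamma D/12\le\lambda-\sigma\le D$.
\end{lemma}
\begin{proof}
Over $K_2^x$ the line $\ell_K$ runs in the closure of $K_2$, so $0\le\lambda-\ell_K\le D$ there. Hence $h=h(K)\le D$. By Lemma~\ref{lem:margin}(a), the body lies below $\lambda-\gamma D/3$.

If $h\le\gamma D/12$, take $\ell_K+h$. It is within $2h$ of a point of the body over each $x\in F$, so it is at least $\gamma D/6$ below $\lambda$. Otherwise take $\lambda-\gamma D/3$, which is within $D<12h/\gamma$ of $\ell_K$. In both cases, round the endpoints upwards. This moves them by at most $\gamma D/12$.
\end{proof}

\paragraph*{Containers.}
Call a dyadic interval $I\subseteq(0,2L)$ \emph{relevant} if it contains $K^x$ for some $K\in\Rr$. Let $3I$ be the interval with the same center and three times the length. For $A\in\Rr$ and relevant $I$ with $3I\subseteq A_1^x$, the \emph{upper chord} is the line through the two points of the upper boundary of $A_1$ over the ends of $3I$. The \emph{lower chord} is symmetric.

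A \emph{container} is an open trapezoid over a relevant interval, bounded by two lines that do not cross over this interval. Each line is $y=0$, $y=2L$, or a chord shifted vertically by $\pm2^j$ with $|j|=\Oh(N+\log(1/\delta))$. The number of containers is polynomial in $n$, $N$, and $\log(1/\delta)$. A polygon $K$ \emph{fits} into a container $Z$ if $K^x\subseteq Z^x$ and $K_1\subseteq Z$.

\subsection{Skeletons}

A \emph{skeleton} is a sequence of \emph{slots}, listed from bottom to top. A slot $s$ has an open interval $P_s$ and a size $k_s\geq 1$. It is either a \emph{polygon slot}, of size $1$, or a \emph{group slot}. The sizes sum to at most $k$. Only the order of slots with overlapping intervals matters.

A \emph{contact} is a pair of slots together with a maximal open interval over which they are consecutive. Each contact begins at the left end of one of its slots or at the right end of a slot between them, so there are at most $3k$ contacts. Let $r_s$ be $|P_s|$ divided by the length of the shortest contact of $s$, or $1$ if $s$ has no contact. The skeleton is \emph{tame} if every group slot has at most two contacts and $\prod_sr_s\le\delta^{-ck}$, for a sufficiently large absolute constant $c$.

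Given a container $Z$, the \emph{options} for a slot are as follows.
\begin{itemize}
\item For a polygon slot: a polygon $K$ that fits into $Z$ and has $P(K)=P_s$, together with a roof or a floor, as appropriate, over each contact. Its \emph{height} is $13h(K)/\gamma$.
\item For a group slot: a container $Z'\subseteq Z$ over $P_s$. Its segments over the contacts run along its top and bottom sides. Its \emph{height} is the maximum length of a vertical section of $Z'$.
\end{itemize}
In both cases the segments of an option are within its height of a single line. Each slot has at most $\delta^{-\Oh(k)}(nN)^{\Oh(1)}$ options.

A choice of one option per slot is \emph{feasible} if over every contact the segment of the lower slot is weakly below that of the upper slot. Then the chosen bodies and containers are pairwise disjoint, by transitivity along a generic vertical line. A feasible choice is \emph{loose} if for every contact, the gaps $d\le d'$ between the two segments at its ends satisfy
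\[d\ge\theta_0,\qquad d'\le\Lambda d,\qquad\text{and}\qquad\text{height of $s$}\le\Lambda^{k_s}d\quad\text{for both slots $s$ of the contact}.\]
Here $\Lambda=\delta^{-c}$ and $\theta_0=(\delta/L)^c$.

\begin{lemma}\label{lem:structure}
In time $\delta^{-\Oh(k)}(nN)^{\Oh(1)}$ one can list tame skeletons with the following property. If all members of a nonempty set $\Xx\subseteq\Ss$ fit into a container $Z$, then some listed skeleton has a loose choice for which $\Xx$ can be partitioned among the slots as follows. A polygon slot receives the polygon of its option, and a group slot $s$ receives $k_s<|\Xx|$ polygons that fit into the container of its option.
\end{lemma}
\begin{proof}
For disjoint convex sets, the relation ``some vertical line meets $K$ below $K'$'' is acyclic~\cite{GY}. Extend it to a linear order on $\Xx$.

\medskip\noindent\emph{Cells.}
A polygon $K$ \emph{covers} a dyadic interval $I$ if $I\subseteq P(K)$, and \emph{ends in} $I$ if $I$ contains an endpoint of $P(K)$. In our order, the polygons covering $I$ split those ending in $I$ into classes. A nonempty class, together with $I$, is a \emph{cell}. Its \emph{walls} are the nearest covering polygons before and after it, if they exist. Every cell is contained in a unique cell of the parent interval. A cell is \emph{closed} if $K^x\subseteq I$ for all its members $K$.

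Let $I_0$ be the parent of the smallest dyadic interval containing all projections $K^x$ for $K\in\Xx$. It has a single cell, which we take as the root. Let $t$ be the least integer with $2^t>24/\gamma$. A cell is \emph{terminal} if it is closed and has the same members as its $t$-th ancestor. Let $\Tt$ be the tree obtained by descending from the root and stopping at terminal cells. By the choice of $I_0$, every terminal cell is a proper subset of $\Xx$, and its interval lies in $Z^x$.

We have $|\Tt|=\Oh(k\log(1/\delta))$. Indeed, a cell that is not closed has a member $K$ with $u(K)<|I|<s(K)$, and $K$ ends in at most two intervals of each length. By~\eqref{eq:excess}, there are $\Oh(k\log(1/\delta))$ such cells. The member sets of closed cells form a laminar family, so there are fewer than $2k$ of them, and each occurs at most $t+1$ times in $\Tt$.

Call a polygon \emph{exposed} if it is in no terminal cell of $\Tt$. Consider a wall $A$ of a terminal cell $G$ of $\Tt$ over $I$. It covers the interval of the $t$-th ancestor of $G$, since otherwise it would be a member of that ancestor. Hence $g(A)\ge2^t|I|$. Moreover, $A$ is exposed, because a terminal cell containing $A$ would be a proper ancestor of $G$.

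\medskip\noindent\emph{Groups.}
Fix such a terminal cell $G$ over $I$. If it has a lower wall $A$, then $3I\subseteq A_1^x$ by Lemma~\ref{lem:margin}(a), and we let $a$ be the upper chord of $A$ for $I$. All members of $G$ lie above $a$. The part of $A_1$ above $a$ has width at most $3|I|<\gamma g(A)/8$, so $A_2$ lies below $a$ by Lemma~\ref{lem:margin}(b). If there is no lower wall, let $a$ be the bottom line of $Z$. Define the upper line $b$ symmetrically.

If $G$ has no walls, it forms a single \emph{group}, whose container is the part of $Z$ over $I$. Otherwise $a\le b$ over $3I$. Therefore $W\le b-a\le2W$ over $I$, where $W=\inf_I(b-a)>0$. For each power of two $\rho\le W/8$, consider the \emph{strip} between $a+\rho$ and $a+2\rho$ if there is a lower wall, and the strip between $b-2\rho$ and $b-\rho$ if there is an upper wall. A strip is \emph{free} if it meets no $K_1$ with $K\in G$.

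By Lemma~\ref{lem:margin}(a), each such $K_1$ meets only $\Oh(\log(1/\delta))$ strips. Also, since $K$ has area at least $1/2$, the number $W$ and the distance from $K_1$ to the chord of a wall are both $\Omega(\delta/L)$. Remove the free strips from the trapezoid between $a$ and $b$ over $I$. Each remaining component that contains some $K_1$ is a container inside $Z$. The polygons that fit into it form a \emph{group}.

Suppose the container of a group of size $k'$ borders a free strip with parameter $\rho$. Then its height is at most $\delta^{-\Oh(k')}\rho$. This is clear if the container lies between the strip and the chord defining the strip. Otherwise, the strips with parameters $2\rho,4\rho,\dots$ are met by the group until we reach the next free strip or exceed $W/8$. This happens after $\Oh(k'\log(1/\delta))$ doublings, and in either case it bounds the height.

\medskip\noindent\emph{The skeleton and its options.}
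Create a polygon slot over $P(K)$ for each exposed $K$, and a group slot over $I$ for each group of a terminal cell over $I$. Use the order of $\Xx$, inserting the groups of each terminal cell, from bottom to top, at the position of one of its members. If two terminal cells have overlapping intervals, then the members of one are separated from those of the other by a polygon covering the larger interval. It follows that over $I$ the groups of $G$ are consecutive and lie directly between its walls. So a group slot has at most two contacts, both over all of $I$.

For a group slot we choose its container. For a contact between two exposed polygons, we apply Lemma~\ref{lem:roof} and its mirror image to a line separating them. For a contact between a wall and a group, we apply the lemma to the chord of the wall.

We check that this choice is loose. Each gap is a sum of at most two parts. A polygon contributes a part between $\gamma D/12$ and $D$, and its height is at most $13D/\gamma$. The other kind of part is the distance between the containers of two consecutive groups, or between a container and a chord. It is constant over $I$ or lies between $W/2$ and $2W$, and it includes the free strip bordering each container involved. Together with the height bound above, this gives $d'\le\Lambda d$ and the required bounds on the heights. Finally, $h(K)=\Omega(1/L)$ and the strips bordering containers have $\rho=\Omega(\delta/L)$, so $d\ge\theta_0$.

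\medskip\noindent\emph{Tameness.}
Group slots have $r_s=1$. Let $F$ be a contact above an exposed polygon $K$, and take a point $x\in F$ that is not a dyadic rational. Start from the piece $I'$ of $P(K)$ containing $x$, and descend through the dyadic intervals containing $x$. At each of them, consider the cell whose lower wall is $K$. Stop when this cell is terminal or does not exist. All cells encountered belong to $\Tt$, because the proper ancestors of the first one contain $K$.

Over the whole final interval, the slot directly above $K$ is the same: it is the lowest group of the terminal cell, or the next covering polygon. So this interval lies in $F$. Hence $\log(|I'|/|F|)$ is at most the number of cells of $\Tt$ with wall $K$. The same holds for contacts below $K$. Since $|P(K)|/|I'|=\Oh(1/\delta)$ and every cell has at most two walls, we get $\sum_s\log r_s=\Oh(k\log(1/\delta))$.

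\medskip\noindent\emph{Enumeration.}
For every non-terminal cell of $\Tt$ and each half of its interval, write down the bottom-to-top pattern of its children over this half and of its members that cover this half. These members are exposed, and each such occurrence is a piece of their interval $P(K)$. Give each piece two bits, telling whether $P(K)$ continues to the left and to the right. For each terminal cell, write the sizes of its groups in unary. This takes $\Oh(k\log(1/\delta))$ bits in total.

Together with $I_0$, these bits determine the skeleton. Indeed, two consecutive pieces of $P(K)$ meet at the midpoint of a cell containing $K$, and within this cell the pieces that continue across the midpoint are matched in bottom-to-top order. We list all tame skeletons obtained by decoding a bit string of this length, for every $I_0$ that is the parent of a relevant interval.
\end{proof}

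\subsection{Dynamic programming}

\begin{lemma}\label{lem:digits}
Suppose we are given a container $Z$, a tame skeleton, and a weight for each option. In time $\delta^{-\Oh(k)}(nN)^{\Oh(1)}$ one can find a feasible choice that is at least as heavy as every loose choice, provided a loose choice exists.
\end{lemma}
\begin{proof}
Translate vertically so that all segments of all options lie in $[0,\Theta)$, where $\Theta=(L/\delta)^{\Oh(1)}$ is a power of two. A \emph{state} is a triple $(\theta,C,z)$. Here $\theta\in[\theta_0,\Theta]$ is a power of two, $C$ is a set of slots, and $z$ assigns an integer to both ends of every segment of every slot in $C$. An option \emph{agrees} with the state if $z$ equals $\lfloor y/\theta\rfloor$ at each of its endpoints $(x,y)$. A contact within $C$ is \emph{settled} if at both ends the lower slot has a strictly smaller value of $z$ than the upper slot. Options that agree with the state are then correctly ordered over this contact.

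A state with $|C|\ge2$ is \emph{plausible} if:
\begin{itemize}
\item each $s\in C$ has an agreeing option of height at most $\Lambda^{k_s}\theta$; and
\item $C$ is connected by contacts at both ends of which the values of $z$ differ by at most $\Lambda+1$.
\end{itemize}

For each state we compute, by recursion with memoization, an agreeing choice for $C$ that is feasible on the contacts within $C$, or we report failure. If $|C|=1$, we take the heaviest agreeing option. If $|C|\geq 2$ and the state is not plausible or $\theta=\theta_0$, we fail. Otherwise we try all $2^{\Oh(k)}$ ways to append one binary digit to each value of $z$, passing to $\theta/2$. For each of them, we split $C$ into the connected components formed by the unsettled contacts, and solve these components separately. We keep the heaviest union. It is feasible because contacts between different components are settled. We start from $\theta=\Theta$ and $z=0$, separately for each connected component formed by all contacts.

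Consider a loose choice and the branch that follows its digits. An unsettled contact has $d<\theta$. Hence $d'<\Lambda\theta$, both its slots have height at most $\Lambda^{k_s}\theta$, and $\theta>\theta_0$. So no state on this branch fails, and by induction the computed choice is at least as heavy.

It remains to count the plausible states for a given $\theta$. There are $2^{\Oh(k)}$ ways to choose $C$ and a rooted spanning tree of contacts witnessing the second condition. The values of $z$ at the root are determined by one option. Suppose the tree enters a slot $s$ through a contact $F$. The two values of $s$ over $F$ have $\Oh(\Lambda^2)$ possibilities, given the values of its parent.

By the first condition, all endpoints recorded for $s$, scaled back by $\theta$, are within $(\Lambda^{k_s}+1)\theta$ of a line. So this line is known up to $\Oh(\Lambda^{k_s}\theta)$ at the ends of $F$, and hence up to $\Oh(\Lambda^{k_s}r_s\theta)$ at the ends of $P_s$. We guess its values at the ends of $P_s$ to within $\theta$, in $\Oh(\Lambda^{2k_s}r_s^2)$ ways. After that, each value of $z$ at $s$ has $\Oh(\Lambda^{k_s})$ possibilities.

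There are at most $3k$ contacts, and a slot with $k_s>1$ has at most two. The number of plausible states is therefore at most
\[(nN)^{\Oh(1)}\cdot\Lambda^{\Oh(k)}\cdot\prod_sr_s^2\ \le\ (nN)^{\Oh(1)}\cdot\delta^{-\Oh(k)}.\]
Each of them makes $2^{\Oh(k)}$ recursive calls, and there are $\Oh(N+\log(1/\delta))$ values of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
For $i=1,\dots,k$ and every container $Z$, we compute a family $F(Z,i)$ of at most $i$ polygons that fit into $Z$ and have disjoint bodies. We try each skeleton from Lemma~\ref{lem:structure} that has total size at most $i$ and whose group slots have size less than $i$. An option for a polygon slot has the weight of its polygon. An option $Z'$ for a group slot $s$ has the weight of $F(Z',k_s)$. We apply Lemma~\ref{lem:digits}, replace each chosen container by its stored family, and keep the heaviest result, or the empty family if there is none. Feasibility ensures that the bodies are disjoint.

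By Lemma~\ref{lem:structure} and induction on $i$, the weight of $F(Z,i)$ is at least $w(\Xx)$ for every set $\Xx\subseteq\Ss$ of at most $i$ polygons that fit into $Z$. We return the heaviest family $F((0,2L)^2,k)$ over all shifts. The total running time is $\delta^{-\Oh(k)}(nN)^{\Oh(1)}$.
\end{proof}

\section{Conclusions}\label{sec:conc}

In the shrinking model, weighted rectangles admit a subexponential parameterized algorithm, and arbitrary convex polygons admit a single-exponential one. This settles the two questions of~\cite{PLW} about their parameterized algorithm.

Three questions remain open. For rectangles, our upper bound and the ETH lower bound differ by a factor $\log k$ in the exponent. For convex polygons, we do not know whether subexponential time is possible; the proof of Theorem~\ref{thm:rect} relies on an exact partition into dyadic pieces, for which we have no analogue with arbitrary directions. Finally, we have not extended the EPTAS of~\cite{PLW} to convex polygons.

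\begin{thebibliography}{99}

\bibitem{ACW}
A.~Adamaszek, P.~Chalermsook, and A.~Wiese.
\newblock How to tame rectangles: Solving independent set and coloring of rectangles via shrinking.
\newblock In {\em APPROX/RANDOM 2015}, pages 43--60.

\bibitem{TWW}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
\newblock Twin-width III: Max independent set, min dominating set, and coloring.
\newblock In {\em ICALP 2021}.

\bibitem{Chan}
T.~M. Chan.
\newblock Polynomial-time approximation schemes for packing and piercing fat objects.
\newblock {\em J. Algorithms}, 46(2):178--189, 2003.

\bibitem{CPW}
J.~Cslovjecsek, M.~Pilipczuk, and K.~W\k{e}grzycki.
\newblock Parameterized approximation for maximum weight independent set of rectangles and segments.
\newblock arXiv:2212.01620, 2022.

\bibitem{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
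\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{DPBF}
F.~Dorn, E.~Penninkx, H.~L. Bodlaender, and F.~V. Fomin.
\newblock Efficient exact algorithms on planar graphs: Exploiting sphere cut decompositions.
\newblock {\em Algorithmica}, 58(3):790--810, 2010.

\bibitem{FT}
F.~V. Fomin and D.~M. Thilikos.
\newblock New upper bounds on the decomposability of planar graphs.
\newblock {\em J. Graph Theory}, 51(1):53--81, 2006.

\bibitem{GKW}
F.~Grandoni, S.~Kratsch, and A.~Wiese.
\newblock Parameterized approximation schemes for independent set of rectangles and geometric knapsack.
\newblock In {\em ESA 2019}. arXiv:1906.10982.

\bibitem{GY}
L.~J. Guibas and F.~F. Yao.
\newblock On translating a set of rectangles.
\newblock In {\em STOC 1980}, pages 154--160.

\bibitem{Marx}
D.~Marx.
\newblock Efficient approximation schemes for geometric problems?
\newblock In {\em ESA 2005}, pages 448--459.

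\bibitem{MP}
D.~Marx and M.~Pilipczuk.
\newblock Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams.
\newblock In {\em ESA 2015}, pages 865--877. arXiv:1504.05476.

\bibitem{PLW}
M.~Pilipczuk, E.~J. van Leeuwen, and A.~Wiese.
\newblock Approximation and parameterized algorithms for geometric independent set with shrinking.
\newblock In {\em MFCS 2017}, pages 42:1--42:13. arXiv:1611.06501.

\bibitem{PLW2}
M.~Pilipczuk, E.~J. van Leeuwen, and A.~Wiese.
\newblock Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs.
\newblock arXiv:1807.07626, 2018.

\bibitem{Prep}
F.~P. Preparata.
\newblock A new approach to planar point location.
\newblock {\em SIAM J. Comput.}, 10(3):473--482, 1981.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
\newblock Call routing and the ratcatcher.
\newblock {\em Combinatorica}, 14(2):217--241, 1994.

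\bibitem{Wiese}
A.~Wiese.
\newblock Independent set of convex polygons: From $n^\epsilon$ to $1+\epsilon$ via shrinking.
\newblock In {\em LATIN 2016}, pages 700--711.

\end{thebibliography}

\end{document}
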